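\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\hfill$\Box$\par\medskip}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\sumN}{\sum\nolimits^{(N)}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\large\bf SPECTRAL DATA OF MATRIX STURM--LIOUVILLE OPERATORS\\
IN THE WHOLE SOBOLEV SCALE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

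{\bf Abstract.} We characterize the spectral data of matrix Sturm--Liouville
operators on a finite interval with potential $Q=\sigma'$,
$\sigma\in W_p^s\cap L_2$, for all $s\ge0$ and $1\le p\le\iy$. The boundary
conditions are general regular separated conditions, the operator need not be
self-adjoint, and nothing is assumed about its spectrum. The proof gives a
reconstruction procedure.

\bigskip

{\bf 1. Introduction.}

\medskip

{\it 1.1.}
This paper describes the collections of eigenvalues and weight matrices that
belong to a matrix Sturm--Liouville operator with a potential of prescribed
smoothness.

For scalar operators the question goes back to Gelfand and Levitan [1] (see
also [2]). Real potentials in the scale $W_2^{s-1}$ were treated in [3--5], and
complex potentials with multiple eigenvalues in [6]. For matrix operators the
eigenvalues form clusters, inside which they may merge and split infinitely
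often. The first characterizations concerned self-adjoint problems: [7] deals
with $L_2$ potentials and asymptotically simple spectrum, and [8] with
$W_2^{-1}$ potentials. Our starting point is Bondarenko's theorem
[9, Theorem~1] for $L_2$ potentials, Robin conditions and arbitrary spectrum.
The asymptotics of the weight matrices stated there are too strong; this was
noticed in [10] and corrected in [11]. The paper [11] also covers
non-self-adjoint Robin problems under three restrictions: the poles of the Weyl
matrix are simple, its residues are bounded, and the matrix
$h+H+\frac12\int_0^\pi Q$ is diagonalizable. Later self-adjoint results concern
$L_2$ potentials with the Dirichlet condition at one end [12], $W_2^{-1}$
potentials with general separated conditions [13], and stability [14].

Chelkak and Matveenko [10] posed the characterization problem for self-adjoint
$L_p$ potentials, $1\le p<\iy$, with general separated conditions, and named
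Sobolev classes as a further case. They proved uniqueness. A characterization
for $L_p$ was announced in [15], but we know of no published statement or proof
of it.

We solve this problem for all $p$ and all orders of smoothness, and we remove
self-adjointness together with the three restrictions of [11]. The main point
is that a cluster is completely described by two matrix moments, and that these
moments behave as Fourier coefficients of functions which are exactly as smooth
as $\sigma$. We use the Gelfand--Levitan method in the form given to it for
distributional potentials by Hryniv and Mykytyuk [3]. The description of
remainders as Fourier coefficients, and their treatment by convolutions, come
from [4] and [16]. Sums of weight matrices over a cluster appear in [7, 8], and
step~1 in Section~4 is a non-self-adjoint variant of a counting argument
in~[8].

\medskip

{\it 1.2.}
Fix $m\times m$ projections $T_1,T_2$, not necessarily orthogonal. Put
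$T_k^\perp=I-T_k$, $J_k=T_k-T_k^\perp$, $T=T_1$, $J=J_1$. Let
$\sigma\in L_2(0,\pi)$ be a complex $m\times m$ matrix function, let
$H=T_2HT_2$ be a constant matrix, and let $Y^{[1]}=Y'-\sigma Y$. We study the
problem $L=L(\sigma,H)$:
\begin{gather}
\ell Y:=-(Y^{[1]})'-\sigma Y^{[1]}-\sigma^2Y=\la Y,\qquad x\in(0,\pi),
\label{eq}\\
T_1Y^{[1]}(0)-T_1^\perp Y(0)=0,\qquad
V(Y):=T_2Y^{[1]}(\pi)+HY(\pi)-T_2^\perp Y(\pi)=0.\label{bc}
\end{gather}
Equation \eqref{eq} means $-Y''+QY=\la Y$ with $Q=\sigma'$. We call $L$
{\it self-adjoint} if $T_1,T_2,\sigma,H$ are Hermitian. Every separated
self-adjoint boundary condition has the form \eqref{bc} for a suitable
primitive $\sigma$. The problem of [9] corresponds to $T_1=T_2=I$ and
$\sigma(x)=h+\int_0^xQ$.

Let $\vv(x,\la)$ and $S(x,\la)$ be the matrix solutions of \eqref{eq} with
$$
\vv(0,\la)=S^{[1]}(0,\la)=T,\qquad \vv^{[1]}(0,\la)=-S(0,\la)=T^\perp .
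$$
The poles of the {\it Weyl matrix} $M(\la)=-V(\vv)^{-1}V(S)$ are the distinct
eigenvalues $\la_j$ of $L$. Write its principal parts as finite sums and put
\begin{equation}\label{pp}
M_j(\la)=\sum_{l\ge0}\frac{\al_{jl}}{(\la-\la_j)^{l+1}},\qquad
d_j=\operatorname{rank}\,[\al_{j,k+l}]_{k,l\ge0}.
\end{equation}
Then $d_j$ is the algebraic multiplicity of $\la_j$ (Lemmas~3 and~4). We call
$\Lambda=\{\la_j,M_j\}_{j\ge1}$ the {\it spectral data} of $L$. At a simple
pole, $M_j$ is given by one {\it weight matrix} $\al_j=\al_{j0}$, and
$d_j=\operatorname{rank}\al_j$.

\medskip

{\bf Inverse Problem 1.} Recover $\sigma$ and $H$ from $\Lambda$.

\medskip

Let Sp be the set of all collections $\{\la_j,M_j\}_{j\ge1}$ with distinct
$\la_j\to\iy$ and nonzero $M_j$ of the form \eqref{pp}. A tilde marks the
objects of the model problem $\tilde L=L(0,0)$. Thus
$\tilde\vv(x,\la)=T\cos\rho x+T^\perp\rho^{-1}\sin\rho x$, where $\la=\rho^2$.

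Choose $\theta\in(0,1/2]$ so that no eigenvalue of $J_2J_1$ has argument
$\pm2\pi\theta$. Define strips $\Pi_n$, $n\in\mathbb Z$, and a matrix $\Theta$
by
$$
\Pi_n=\{\rho:\ n-\theta\le\operatorname{Re}\rho<n+1-\theta\},\qquad
e^{2\pi i\Theta}=J_2J_1,\quad \spec\Theta\subset\Pi_0 .
$$
The nonzero eigenvalues of $\tilde L$ are the squares of the nonzero points of
$\mathbb Z+\spec\Theta$. For $\Lambda\in\mathrm{Sp}$ put
$$
D(\rho)=T+i\rho T^\perp,\qquad
\cM_j(\rho)=\pi\rho\,D(\rho)^{-1}M_j(\rho^2)D(-\rho)^{-1},
$$
and introduce the {\it moments}
\begin{equation}\label{AB}
A_n=\sum\Res_{\rho=\zeta}\cM_j(\rho),\qquad
B_n=\sum\Res_{\rho=\zeta}(\rho-n)\cM_j(\rho).
\end{equation}
The sums run over all $j$ and $\zeta\in\Pi_n$ with $\zeta^2=\la_j$; they are
finite under condition 1) below. For a simple pole $\la_j\ne0$ the residue of
$\cM_j$ is $\frac\pi2D(\zeta)^{-1}\al_jD(-\zeta)^{-1}$.

Let $W_p^s$ be the Sobolev--Slobodetskii space (the H\"older space if $p=\iy$
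and $s\notin\mathbb Z$), and put $X_p^s=W_p^s\cap L_2$. The intersection is
needed to define \eqref{eq}; it is superfluous if $p\ge2$ or $s\ge1$. Denote
$c_n(u)=\frac1{2\pi}\int_0^{2\pi}u(t)e^{-int}dt$.

\medskip

{\bf Theorem 1.} {\it Let $T_1,T_2$ be orthogonal projections, $s\ge0$,
$1\le p\le\iy$. A collection $\Lambda\in\mathrm{Sp}$ is the spectral data of a
self-adjoint problem $L(\sigma,H)$ with $\sigma\in X_p^s(0,\pi)$ if and only if
all $\la_j$ are real, $M_j=\al_j/(\la-\la_j)$ with $\al_j=\al_j^*\ge0$, and the
following conditions hold.

1) The numbers $\la_j$, repeated $d_j$ times, and $\tilde\la_j$, repeated
$\tilde d_j$ times, can be arranged in sequences $\{\rho_k^2\}_{k\ge1}$ and
$\{\tilde\rho_k^2\}_{k\ge1}$ with $\rho_k-\tilde\rho_k\to0$.

2) There are matrix functions $a,b\in X_p^s(0,2\pi)$ such that
$$
A_n=I+c_n(a),\qquad B_n=\Theta+c_n(b)\qquad\text{for all large }|n|.
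$$

3) The columns of the matrices $\tilde\vv(x,\la_j)\al_j$, $j\ge1$, are complete
in $L_2((0,\pi);\mathbb C^m)$.}

\medskip

For $s=0$, $p=2$, condition 2) says that $A_n-I$ and $B_n-\Theta$ are square
summable. We call this condition $2_0$). To state the general result we need a
lemma, which is proved in Section~2. The symbol $\sumN$ denotes summation over
the eigenvalues with $|\operatorname{Re}\sqrt\la|<N-\theta$.

\medskip

{\bf Lemma 1.} {\it If $\Lambda\in\mathrm{Sp}$ satisfies 1) and $2_0$), then the
kernels
$$
F^N(x,t)=\sumN\Res_{\la=\la_j}\tilde\vv(x,\la)M_j(\la)\tilde\vv(t,\la)
-\sumN\Res_{\la=\tilde\la_j}\tilde\vv(x,\la)\tilde M_j(\la)\tilde\vv(t,\la)
$$
converge in $L_2((0,\pi)^2)$ to a kernel of the form
\begin{equation}\label{F}
F(x,t)=f(x-t)+f(x+t)J,\qquad f\in L_2(-2\pi,2\pi),\quad f(-t)=Jf(t)J.
\end{equation}}

{\bf Theorem 2.} {\it Let $T_1,T_2$ be arbitrary projections, $s\ge0$,
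$1\le p\le\iy$. A collection $\Lambda\in\mathrm{Sp}$ is the spectral data of a
problem $L(\sigma,H)$ with $\sigma\in X_p^s(0,\pi)$ if and only if it satisfies
1), 2) and the following condition.

$3'$) For each $\eta\in(0,\pi]$ the equation
$y(x)+\int_0^\eta F(x,t)y(t)\,dt=0$ has only the zero solution in
$L_2((0,\eta);\mathbb C^m)$.}

\medskip

{\bf Corollary 1.} {\it For potentials $Q\in W_p^k(0,\pi)$, $k=0,1,2,\dots$,
condition 2) in both theorems takes the form
\begin{equation}\label{expl}
A_n=I+\sum_{l=1}^{k+1}\frac{a_l}{n^l}+\frac{c_n(u)}{n^{k+1}},\qquad
B_n=\Theta+\sum_{l=1}^{k+1}\frac{b_l}{n^l}+\frac{c_n(v)}{n^{k+1}}
\end{equation}
for large $|n|$, with some constant matrices $a_l,b_l$ and
$u,v\in L_p(0,2\pi)$. Moreover, $ia_1=T\sigma(0)-\sigma(0)T$. The data of the
problems normalized as in {\rm[10]}, that is, by $\sigma(0)=T\sigma(0)T$, are
singled out by the condition $a_1=0$.}

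\medskip

In the setting of [9] one can take $\theta=1/2$. Then $\Theta=0$, and for
large $n>0$
$$
A_{\pm n}=\frac\pi2\sum_{|\sqrt{\la_j}-n|<1/2}\al_j,\qquad
B_{\pm n}=\pm\frac\pi2\sum_{|\sqrt{\la_j}-n|<1/2}(\sqrt{\la_j}-n)\al_j .
$$
The class of operators studied in [9] is the case $T_1=T_2=I$, $s=1$, $p=2$ of
Theorem~1, and the class studied in [13] is the case $s=0$, $p=2$.

Condition 3) does not follow from the others, by [9, Example~1]. It also cannot
replace $3'$) in Theorem~2. Indeed, let $m=1$, $T_1=T_2=1$, and change the
weight $1/\pi$ of the model eigenvalue $0$ to a number $\al<0$. Then 1)--3)
hold, but $F\equiv\al-1/\pi$, and $3'$) fails at $\eta=\pi/(1-\pi\al)$.

Sections 2 and 4 prove necessity and sufficiency for $\sigma\in L_2$, and
Section~3 solves Inverse Problem~1. Section~5 passes to arbitrary $s$ and $p$.

\bigskip

{\bf 2. Necessity.}

\medskip

{\it 2.1.}
We write $|\cdot|$ for norms of vectors and matrices, $\|\cdot\|_p$ for the
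$L_p$ norm, and $\tau=\operatorname{Im}\rho$. In Sections 2--4 the symbol
$\ee(x,\rho)$ stands for various matrix functions of the form
$$
\int_{-x}^xk(x,t)e^{i\rho t}dt+O(|\rho|^{-1}e^{|\tau|x}),\qquad
\sup_x\|k(x,\cdot)\|_2<\iy,\quad |\rho|\ge1,
$$
with the remainder uniform in $x$. For fixed $x$ such a function is
$o(e^{|\tau|x})$ as $\rho\to\iy$. For a compact set $\gamma$, the sequence
$\sup_{\zeta\in\gamma}|\ee(x,n+\zeta)|$ is square summable over large $|n|$:
expand $e^{i\zeta t}$ in powers of $\zeta$ and use Bessel's inequality.

\medskip

{\bf Lemma 2.} {\it If $Y$ solves \eqref{eq} and
$Y_\pm=\frac12(Y\pm(i\rho)^{-1}Y^{[1]})$, then
$$
Y_\pm(x)=e^{\pm i\rho x}Y_\pm(0)+\ee(x,\rho)Y_+(0)+\ee(x,\rho)Y_-(0).
$$}

{\bf Proof.} Equation \eqref{eq} is equivalent to
$$
Y_\pm'=\pm i\rho Y_\pm+\sigma Y_\mp\mp(2i\rho)^{-1}\sigma^2(Y_++Y_-).
$$
Solve this system by successive approximations. The terms containing at least
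one factor $\rho^{-1}$ add up to $O(|\rho|^{-1}e^{|\tau|x})$. The other terms
of order $r\ge1$ are
$$
\int_{0<x_1<\dots<x_r<x}e^{\pm i\rho t}\sigma(x_r)\cdots\sigma(x_1)\,
dx_1\dots dx_r,\qquad t=x-2x_r+\dots+(-1)^r2x_1 .
$$
Here $|t|\le x$. Take $t$ as a variable in place of $x_1$. By Minkowski's
inequality the resulting kernel has $L_2$ norm at most
$\|\sigma\|_2\|\sigma\|_1^{r-1}/(r-1)!$, and these bounds are summable. \B

The solutions $2\vv D(\rho)$ and $2i\rho SD(-\rho)^{-1}$ have initial values
$(Y_+,Y_-)=(I,J)$ and $(I,-J)$, respectively. In particular,
\begin{equation}\label{as}
2\vv D(\rho)=e^{i\rho x}I+e^{-i\rho x}J+\ee,\qquad
2(i\rho)^{-1}\vv^{[1]}D(\rho)=e^{i\rho x}I-e^{-i\rho x}J+\ee .
\end{equation}

Transposing $\sigma,H,T_1,T_2$ gives another problem of the form
\eqref{eq}--\eqref{bc}. A hat denotes the transpose of an object of that
problem. Thus $\hat\vv$ and $\hat S$ solve
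$\hat\ell Z:=-(Z^{[1]})'-Z^{[1]}\sigma-Z\sigma^2=\la Z$, where
$Z^{[1]}=Z'-Z\sigma$. We have
\begin{equation}\label{lag}
\langle Z,Y\rangle'=Z\,\ell Y-(\hat\ell Z)Y,\qquad
\langle Z,Y\rangle:=Z^{[1]}Y-ZY^{[1]}.
\end{equation}

By \eqref{as}, the entire function $(\vv-\tilde\vv)D(\rho)$ has exponential
type at most $x$, and its norm in $L_2(\mathbb R)$ is bounded uniformly in $x$.
Multiplied on the right by $T$ it is even, and by $T^\perp$ it is odd. The
Paley--Wiener theorem gives square integrable kernels $K,\hat K$ such that
\begin{equation}\label{tr}
\begin{split}
\vv(x,\la)&=\tilde\vv(x,\la)+\int_0^xK(x,t)\tilde\vv(t,\la)\,dt,\\
\hat\vv(x,\la)&=\tilde\vv(x,\la)+\int_0^x\tilde\vv(t,\la)\hat K(t,x)\,dt .
\end{split}
\end{equation}
Put $K(x,t)=\hat K(t,x)=0$ for $t>x$. We denote by $\cK,\hat\cK,\cF,\cF^N$ the
integral operators in $L_2((0,\pi);\mathbb C^m)$ with kernels $K,\hat K,F,F^N$.
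So $\cK$ is lower triangular and $\hat\cK$ is upper triangular.

Let $\cO$ be the space of germs of holomorphic $\mathbb C^m$-valued functions
at a given point. The {\it degree} of a meromorphic matrix $M$ at this point is
$\dim\,(M\cO+\cO)/\cO$. It equals the rank of the block Hankel matrix in
\eqref{pp}. It is preserved by conformal changes of variable and by invertible
holomorphic factors.

\medskip

{\bf Lemma 3.} {\it At every point the degree of $M$ equals the order of the
zero of $\Delta:=\det V(\vv)$. The spectral data of $L$ satisfy 1) and $2_0$).}

\medskip

{\bf Proof.} Put $D_2=(i\rho)^{-1}T_2-T_2^\perp$. Then
$D_2V(Y)=(Y_+-J_2Y_-+(i\rho)^{-1}HY)(\pi)$, and Lemma~2 gives
\begin{align*}
W&:=2D_2V(\vv)D(\rho)=e^{i\rho\pi}I-e^{-i\rho\pi}e^{2\pi i\Theta}+\ee(\pi,\rho),\\
W_1&:=2i\rho D_2V(S)D(-\rho)^{-1}
=e^{i\rho\pi}I+e^{-i\rho\pi}e^{2\pi i\Theta}+\ee(\pi,\rho).
\end{align*}
For $\tilde L$ the terms $\ee$ vanish. The set $\mathbb Z+\spec\Theta$ is
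symmetric about $0$, because $J_2J_1$ is similar to its inverse. Let
$\Omega_\de$ be the complement of the $\de$-neighbourhood of this set. In
$\Omega_\de$ we have $\tilde W^{-1}=O(e^{-\pi|\tau|})$, and therefore
\begin{equation}\label{inv}
\Delta/\tilde\Delta=\det(\tilde W^{-1}W)\to1,\qquad
V(\vv)^{-1}=O(|\rho|e^{-\pi|\tau|}),\qquad \rho\to\iy .
\end{equation}
Let $\Gamma_N$ be the image under $\la=\rho^2$ of the boundary of the square
$|\operatorname{Re}\rho|,|\tau|\le N-\theta$, traversed once. Rouch\'e's
theorem, applied on $\Gamma_N$ and on small circles around the points of
$\mathbb Z+\spec\Theta$, shows that the zeros of $\Delta$ and $\tilde\Delta$
can be arranged as in 1).

The $m\times2m$ matrix $[V(\vv),V(S)]$ has rank $m$ for every $\la$. Hence
$$
M\cO+\cO=V(\vv)^{-1}(V(S)\cO+V(\vv)\cO)=V(\vv)^{-1}\cO .
$$
The local Smith form of $V(\vv)$ now gives the first assertion, and with it 1).

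Finally,
$$
\cM(\rho):=\pi\rho D(\rho)^{-1}M(\rho^2)D(-\rho)^{-1}=i\pi W^{-1}W_1,\qquad
\tilde\cM(\rho)=\pi\cot\pi(\rho-\Theta).
$$
Fix a contour $\gamma$ inside $\Pi_0$ surrounding $\spec\Theta$. The numbers
$\sup_{\zeta\in\gamma}|(\cM-\tilde\cM)(n+\zeta)|$ are square summable over
large $|n|$. For such $n$ the moments \eqref{AB} are integrals over $n+\gamma$,
and $\tilde A_n=I$, $\tilde B_n=\Theta$. This proves $2_0$). \B

{\it 2.2.} {\bf Proof of Lemma 1.}
For large $|n|$, condition 1) shows that the degrees of the poles $\zeta$ in
\eqref{AB} add up to $m$. A rational matrix that vanishes at infinity and has
total degree $d$ can be written as $C_1(\rho-R)^{-1}C_2$ with a $d\times d$
matrix $R$ (see [17]). Apply this to the sum of the principal parts of the
$\cM_j$ at these poles. Here $C_1,C_2$ are square, and $C_1C_2=A_n$ is
invertible. So this sum equals
\begin{equation}\label{block}
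(\rho-n-\Theta_n)^{-1}A_n,\qquad \Theta_n:=B_nA_n^{-1}\to\Theta .
\end{equation}

Put
$$
f_j(t)=\frac1{2\pi}\sum_{\zeta^2=\la_j}\Res_{\rho=\zeta}e^{i\rho t}\cM_j(\rho),
\qquad f^N=\sumN f_j-\sumN\tilde f_j .
$$
Since $\cM_j(-\rho)=-J\cM_j(\rho)J$, we have $f_j(-t)=Jf_j(t)J$. Moreover,
$$
\rho\,\tilde\vv(x,\la)M_j(\la)\tilde\vv(t,\la)=\frac1{4\pi}
(e^{i\rho x}I+e^{-i\rho x}J)\cM_j(\rho)(e^{-i\rho t}I+e^{i\rho t}J).
$$
Summing the residues in $\rho$, we get $F^N(x,t)=f^N(x-t)+f^N(x+t)J$.

For small $z=(A-I,B-\Theta)\in\mathbb C^{2m^2}$ define
$$
\Psi(t,z)=e^{itBA^{-1}}A-e^{it\Theta},\qquad\text{and let}\quad
z_n=(A_n-I,B_n-\Theta).
$$
By \eqref{block}, a complete strip $\Pi_n$ with large $|n|$ contributes
$e^{int}\Psi(t,z_n)$ to $2\pi f^N$. The region
$|\operatorname{Re}\rho|<N-\theta$ contains the poles in the strips with
$|n|<N$ and possibly some of the poles in $\Pi_{-N}$. The latter contribute
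$$
\frac{e^{-iNt}}{2\pi i}\oint e^{i\zeta t}
\bigl((\zeta-\Theta_{-N})^{-1}A_{-N}-(\zeta-\Theta)^{-1}\bigr)d\zeta,
$$
where the contour is fixed and surrounds a part of $\spec\Theta$. This tends to
zero uniformly for $|t|\le2\pi$. Now $\Psi$ is linear in $z$ up to $O(|z|^2)$,
and $\{z_n\}\in l_2$. Hence $f^N$ converges in $L_2(-2\pi,2\pi)$ to a function
$f$, and for every large $n_0$
\begin{equation}\label{f}
2\pi f(t)=e_0(t)+\sum_{|n|\ge n_0}e^{int}\Psi(t,z_n)
\end{equation}
with an entire function $e_0$. \B

{\it 2.3.}
For any $\sigma\in L_2$ and any $\Lambda\in\mathrm{Sp}$, let $P_j$ be the
integral operator with kernel
$$
P_j(x,t)=\Res_{\la=\la_j}\vv(x,\la)M_j(\la)\hat\vv(t,\la),
$$
and put $\cR_j=\Ran P_j$, $E_N=\sumN P_j$. Under condition 1), \eqref{tr} gives
\begin{equation}\label{EN}
E_N=(I+\cK)(\tilde E_N+\cF^N)(I+\hat\cK).
\end{equation}

{\bf Lemma 4.} {\it (a) We have
$\cR_j=\{\Res_{\la_j}\vv M_jg:\ g\in\cO\}$ and $\dim\cR_j=d_j$. The spaces
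$\cR_j$ are linearly independent. For given $\sigma$ and $\la_j$, the operator
$P_j$ determines $M_j$.

(b) If $\Lambda$ is the spectral data of $L(\sigma,H)$, then $P_j$ are the
Riesz projections of $L$, and $E_Ny\to y$ for all $y$ in a dense set.

(c) $\tilde E_N\to I$ and $\tilde E_N^*\to I$ strongly.}

\medskip

{\bf Proof.} (a) Suppose that a finite sum $\sum_j\Res_{\la_j}\vv\,g_j$
vanishes, where $g_j$ are meromorphic germs. Apply $\ell^k$ and then the map
$Y\mapsto TY(0)+T^\perp Y^{[1]}(0)$. We get $\sum_j\Res_{\la_j}\la^kg_j=0$ for
all $k\ge0$, so all $g_j$ are holomorphic. The same argument applies to
$\hat\vv$. Consequently, any finite set of Taylor coefficients of
$\int_0^\pi\hat\vv(t,\la)y(t)\,dt$ at $\la_j$ can be prescribed by the choice
of $y$. These two facts imply (a).

(b) Put $\Phi=S+\vv M$. The Wronskian $\langle\hat\Phi,\Phi\rangle$ is
constant. It vanishes at $\pi$ and equals $M-\hat M$ at $0$, so $\hat M=M$.
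Also $\langle\hat S,\vv\rangle=-\langle\hat\vv,S\rangle=I$ and
$\langle\hat\vv,\vv\rangle=\langle\hat S,S\rangle=0$. These relations say that
two $2m\times2m$ matrices are mutually inverse. Multiplying them in the other
order gives $S\hat\vv=\vv\hat S$ and $S^{[1]}\hat\vv-\vv^{[1]}\hat S=I$. It
follows that $(\la-L)^{-1}$ has the kernel
$$
\Phi(x,\la)\hat\vv(t,\la)\quad(t<x),\qquad
\vv(x,\la)\hat\Phi(t,\la)\quad(t>x),
$$
whose residues are $P_j(x,t)$.

Since $V(\Phi)=0$, we have $\Phi(\pi)=T_2C$ and
$\Phi^{[1]}(\pi)=(T_2^\perp-H)C$ for some matrix $C$. The relation
$\langle\hat\vv,\Phi\rangle=-I$ gives $C=-\hat V(\hat\vv)^{-1}$. By \eqref{inv}
for the transposed problem, and by Lemma~2 applied from the right endpoint,
$\Phi(x,\la)=O(|\rho|e^{-|\tau|x})$ on $\Gamma_N$. The same holds for
$\hat\Phi$. Thus $\|(\la-L)^{-1}\|=O(N)$ on $\Gamma_N$. For $y$ in the domain
of $L^2$, integration of
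$$
(\la-L)^{-1}y=\la^{-1}y+\la^{-2}Ly+\la^{-2}(\la-L)^{-1}L^2y
$$
over $\Gamma_N$ gives $E_Ny=y+O(1/N)$. This domain is dense. Indeed, the
adjoint of the resolvent is the complex conjugate of the resolvent of the
transposed problem, so it is injective.

(c) By the proof of Lemma~1, $\tilde E_N$ has the kernel $k_N(x-t)+k_N(x+t)J$,
where $2\pi k_N(t)=e^{it\Theta}\sum_{|n|<N}e^{int}+O(1)$ uniformly for
$|t|\le2\pi$. Bessel's inequality shows that $\sup_N\|\tilde E_N\|<\iy$. It
remains to apply (b) to $\tilde L$ and to its transpose. \B

{\bf Proof of Theorem 2 (necessity for $s=0$, $p=2$).}
Conditions 1) and $2_0$) hold by Lemma~3. By Lemmas~1 and~4, \eqref{EN} gives
in the limit
\begin{equation}\label{fact}
(I+\cK)(I+\cF)(I+\hat\cK)=I .
\end{equation}
By triangularity, this identity remains true when all three factors are
compressed to $L_2((0,\eta);\mathbb C^m)$. Each factor is the identity plus a
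compact operator, so each compression is invertible. This proves $3'$). \B

\medskip

{\bf 3. Solution of Inverse Problem 1.}

\medskip

{\it 3.1.}
Let $F$ be any kernel of the form \eqref{F} that satisfies $3'$). Let
$\chi_\eta$ be multiplication by the indicator of $(0,\eta)$. The operator
$I+\chi_\eta\cF\chi_\eta$ is invertible and depends continuously on
$\eta\in[0,\pi]$. Since translation is continuous in $L_2$, the function
$$
G_\eta(x,y)=\int_0^\eta F(x,\xi)
\bigl[(I+\chi_\eta\cF\chi_\eta)^{-1}F(\cdot,y)\bigr](\xi)\,d\xi
$$
is continuous in $(\eta,x,y)\in[0,\pi]^3$. With $R_\eta=G_\eta-F$ we have
\begin{equation}\label{G}
G_\eta(x,y)=-\int_0^\eta R_\eta(x,\xi)F(\xi,y)\,d\xi
=-\int_0^\eta F(x,\xi)R_\eta(\xi,y)\,d\xi .
\end{equation}
In particular, $K(x,t):=R_x(x,t)$ is the unique solution of the {\it main
equation}
\begin{equation}\label{GL}
K(x,t)+F(x,t)+\int_0^xK(x,\xi)F(\xi,t)\,d\xi=0,\qquad 0<t<x .
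\end{equation}
Similarly, $\hat K(t,x):=R_x(t,x)$ is the unique solution of
$\hat K(t,x)+F(t,x)+\int_0^xF(t,\xi)\hat K(\xi,x)\,d\xi=0$, $0<t<x$. Define
\begin{equation}\label{sig}
\sigma(x)=-2f(2x)J+2G_x(x,x).
\end{equation}

{\bf Lemma 5.} {\it These kernels $K,\hat K$ satisfy \eqref{fact}. The functions
\eqref{tr} built from them are the solutions $\vv,\hat\vv$ corresponding to
the function \eqref{sig}.}

\medskip

{\bf Proof.} The two integral equations say that $(I+\cK)(I+\cF)-I$ is upper
triangular and $(I+\cF)(I+\hat\cK)-I$ is lower triangular. So the difference of
the two sides of \eqref{fact} is a Hilbert--Schmidt operator that is both upper
and lower triangular. Hence it is zero.

Assume first that $f$ is smooth and vanishes near $0$. Then $K$ is smooth for
$0\le t\le x$, as one sees by rescaling $(0,x)$ to $(0,1)$ in \eqref{GL}. Also
$\sigma(x)=2K(x,x)=2\hat K(x,x)$ and $\sigma(0)=0$. From \eqref{F} we get
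$F_{xx}=F_{tt}$ and
$$
F(x,0)T^\perp=F_t(x,0)T=T^\perp F(0,t)=TF_x(0,t)=0 .
$$
By \eqref{GL}, then, $K(x,0)T^\perp=K_t(x,0)T=0$. Apply
$\partial_x^2-\partial_t^2-\sigma'(x)$ to \eqref{GL} and integrate twice by
parts. The boundary term $K(x,0)F_x(0,t)-K_t(x,0)F(0,t)$ vanishes by the
preceding relations. We find that $K_{xx}-K_{tt}-\sigma'K$ solves the
homogeneous equation \eqref{GL}, so it is zero. Two integrations by parts in
\eqref{tr} now give
$$
\vv''+\la\vv-\sigma'\vv=K(x,0)T^\perp-K_t(x,0)T=0,\qquad
\vv(0)=T,\quad \vv^{[1]}(0)=T^\perp .
$$
Transposition gives the assertion for $\hat\vv$.

In general, approximate $f$ in $L_2$ by smooth functions that vanish near $0$
and have the symmetry in \eqref{F}. The inverses of $I+\chi_\eta\cF\chi_\eta$
are uniformly bounded, so $3'$) holds for close approximations, and the
functions $G_\eta$ converge uniformly. Hence $\sigma$, $K(x,\cdot)$ and
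$\hat K(\cdot,x)$ converge in $L_2$. Solutions of initial value problems for
\eqref{eq} depend continuously on $\sigma\in L_2$, and we can pass to the
limit. \B

{\it 3.2.}
Let $c=T^\perp cT^\perp$ be a constant matrix. Replacing $(\sigma,H)$ by
$(\sigma+c,H+T_2cT_2)$ preserves the operator $L$ and $\vv$, and replaces $M$
by $M+c$. So it preserves the spectral data. This is the only ambiguity (for
self-adjoint problems see [13]).

\medskip

{\bf Theorem 3.} {\it Let $\Lambda$ be the spectral data of $L(\sigma,H)$, and
let $f=\lim f^N$. Then $\sigma$ differs from the right-hand side of \eqref{sig}
by a constant $c=T^\perp cT^\perp$. The pair $(\Lambda,\sigma)$ determines $H$.}

\medskip

{\bf Proof.} By \eqref{fact}, the kernels $K,\hat K$ of $L$ solve the two
integral equations of Subsection 3.1. By Lemma~5, $\sigma$ and the right-hand
side of \eqref{sig} generate the same $\vv$ and $\hat\vv$. Let $c(x)$ be their
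difference. Writing \eqref{eq} as $(Y'-\sigma Y)'=-\sigma Y'-\la Y$, we see
that $c\vv$ is absolutely continuous, vanishes at $0$, and satisfies
$(c\vv)'=c\vv'$. By \eqref{as}, for each $x_0>0$ the matrix $\vv(x_0,\la)$ is
invertible for some $\la$. So $c$ is absolutely continuous near $x_0$ and
$c'=0$ there. Thus $c$ is constant and $cT=0$. In the same way $Tc=0$.

Finally, $\Lambda$ and $\sigma$ determine the spaces $\cR_j$ and the action of
$L$ on them. Their sum is dense by Lemma~4, so the resolvent, and hence $H$, is
determined. \B

{\bf Algorithm 1.} {\it Let $\Lambda$ be given.

(1) Compute $f=\lim f^N$ and the kernel \eqref{F}.

(2) Solve \eqref{GL}, and find $\sigma$ from \eqref{G} and \eqref{sig}.

(3) Construct $\vv$ by \eqref{tr}, and find $H$ from the linear equations
$V(Y)=0$, $Y\in\cR_j$, $j\ge1$.}

\bigskip

{\bf 4. Sufficiency.}

\medskip

{\it 4.1.} {\bf Proof of Theorem 2 (sufficiency for $s=0$, $p=2$).}
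Let $\Lambda\in\mathrm{Sp}$ satisfy 1), $2_0$) and $3'$). Construct
$\sigma,\vv,\hat\vv$ as in Lemma~5, and $P_j,\cR_j,E_N$ as in Subsection 2.3.

1) We first prove that $P_jP_k=\de_{jk}P_k$. By \eqref{EN} and \eqref{fact},
$$
I-E_N=(I+\cK)(I-\tilde E_N+\cF-\cF^N)(I+\hat\cK).
$$
The operators $\cK,\hat\cK$ are compact. By Lemma~4(c),
$\cK(I-\tilde E_N)$ and $(I-\tilde E_N)\hat\cK$ tend to zero in norm. So does
$\cF-\cF^N$. Therefore
\begin{equation}\label{close}
\|E_N-\tilde E_N\|\to0 .
\end{equation}
In particular, $E_N\to I$ strongly, and the sum of the spaces $\cR_j$ is dense.

For large $N$, \eqref{close} shows that $E_N$ is injective on the range of the
projection $\tilde E_N$. This range has dimension $\sumN\tilde d_j$, which
equals $\sumN d_j$ by condition 1). Hence $E_N$ maps it onto the direct sum
$\sumN\cR_j$. Given $Y\in\cR_k$, choose $y_N\in\Ran\tilde E_N$ with
$E_Ny_N=Y$. Then $Y=y_N+(E_N-\tilde E_N)y_N$, so $y_N\to Y$. Since the sum is
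direct, $P_jy_N=\de_{jk}Y$ for fixed $j$ and large $N$. In the limit,
$P_jY=\de_{jk}Y$.

2) Let $Y\in\cR_k$. Then $\ell Y\in\cR_k$, and so $P_j\ell Y=\ell P_jY$.
Applying $\ell$ to $P_j(x,t)$ in $x$ gives the same result as applying
$\hat\ell$ in $t$. Also $\langle\hat\vv,Y\rangle(0)=0$. Thus \eqref{lag} yields
$$
\Res_{\la=\la_j}\vv(x,\la)M_j(\la)\langle\hat\vv(\cdot,\la),Y\rangle(\pi)=0 .
$$
By the proof of Lemma~4(a), $M_j\langle\hat\vv,Y\rangle(\pi)$ is holomorphic
at $\la_j$. Consequently,
\begin{equation}\label{ann}
\langle Z,Y\rangle(\pi)=0\quad\text{whenever}\quad
Z=\Res_{\la=\la_j}gM_j\hat\vv\ \text{ with $g$ holomorphic at $\la_j$}.
\end{equation}

3) We now find the right boundary condition. Let $\cL\subset\mathbb C^{2m}$ be
the span of the vectors $(Y(\pi),Y^{[1]}(\pi))$, $Y\in\cR_k$, $k\ge1$. With the
same summation as in \eqref{AB}, put
$$
Y_n(x)=\sum\Res_{\rho=\zeta}\vv(x,\rho^2)D(\rho)\cM_j(\rho),\qquad
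Z_n(x)=\sum\Res_{\rho=\zeta}\cM_j(\rho)D(-\rho)\hat\vv(x,\rho^2).
$$
For large $n$, the columns of $Y_n$ lie in $\sum_k\cR_k$, and $Z_n$ is a sum of
functions of the kind in \eqref{ann}. Write $Y_n,Z_n$ as integrals over
$n+\gamma$, using \eqref{block}. Let $n\to+\iy$ through even values. From
\eqref{as} and the identity $Je^{-i\pi\Theta}=J_2e^{i\pi\Theta}$ we obtain
\begin{equation}\label{lim}
Y_n(\pi)\to T_2e^{i\pi\Theta},\qquad
\frac{Y_n^{[1]}(\pi)}{in}\to T_2^\perp e^{i\pi\Theta},\qquad
Z_n(\pi)-\frac{Z_n^{[1]}(\pi)}{in}\to e^{-i\pi\Theta}.
\end{equation}
The first two limits give $\dim\cL\ge m$. The third, with \eqref{ann}, gives
$\dim\cL\le m$. Write
$$
\cL=\{(v,Cv+w):\ v\in\cL_1,\ w\in\cL_0\},\qquad \dim\cL_1+\dim\cL_0=m,
$$
with subspaces $\cL_0,\cL_1\subset\mathbb C^m$ and a matrix $C$. The columns of
$Y_n(\pi)$ lie in $\cL_1$, and those of $(Y_n^{[1]}(\pi)-CY_n(\pi))/(in)$ lie
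in $\cL_0$. By \eqref{lim}, $\Ran T_2\subset\cL_1$ and
$\Ran T_2^\perp\subset\cL_0$. Counting dimensions, we see that both inclusions
are equalities. So $\cL$ is given by the equation $V(Y)=0$ with $H=-T_2CT_2$.

4) For this $H$, each space $\cR_j$ consists of root vectors of
$L=L(\sigma,H)$ at $\la_j$. The Riesz projection of $L$ at a point $\la_0$ is
therefore the identity on $\cR_j$ if $\la_j=\la_0$, and zero on $\cR_j$
otherwise. By step~1 and density, it equals $P_j$ if $\la_0=\la_j$, and
vanishes if $\la_0\notin\{\la_j\}$. By Lemma~4(a),(b), $\Lambda$ is the
spectral data of $L$. \B

{\it 4.2.} {\bf Proof of Theorem 1 for $s=0$, $p=2$.}
If $L$ is self-adjoint, then the $\la_j$ are real, $(L-\la_j)P_j=0$,
$P_j\ge0$, and $\hat\vv(x,\la_j)=\vv(x,\la_j)^*$. By Lemma~4(a), the poles of
$M$ are simple and $\al_j\ge0$.

For any data with these properties that satisfy 1) and $2_0$), Lemmas~1
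and~4(c) give
$$
((I+\cF)y,y)=\sum_j\Bigl|\al_j^{1/2}\int_0^\pi\tilde\vv(t,\la_j)y(t)\,dt
\Bigr|^2 .
$$
Each of the conditions 3) and $3'$) is equivalent to the positivity of this
form for all $y\ne0$. This proves necessity.

For sufficiency it remains to check that the problem constructed in 4.1 is
self-adjoint. From $\cM_j(\bar\rho)^*=\cM_j(\rho)$ we get $f(t)^*=f(-t)$.
Hence $f(2x)J$ and $G_x(x,x)$ are Hermitian, and so is $\sigma$. Then the $P_j$
are mutually orthogonal projections, and $L$ has an orthonormal basis of
eigenfunctions with real eigenvalues. So the operator $L$ is self-adjoint, and
Green's formula gives $H=H^*$. \B

\medskip

{\bf 5. Smoothness of the potential.}

\medskip

{\it 5.1.}
We say that two functions are {\it equally smooth} if they belong to the same
spaces $W_p^s$, $s\ge0$, $1\le p\le\iy$. For a function $u$ on $(0,2\pi)$ and
$0<\de\le1$, put
$$
\om_p(u,\de)=\sup_{0<h\le\de}\|u(\cdot+h)-u\|_{L_p(0,2\pi-h)},\qquad
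\mu(u,\de)=\de+\sup_{0\le t\le2\pi-\de}\int_t^{t+\de}|u| .
$$
The argument $\de$ will often be omitted. Constants $C$ may depend on $p$ and
on the functions involved, but not on $\de$. Recall that, for $0<s<1$, a
function $u\in L_p$ lies in $W_p^s$ if and only if
$\de^{-s}\om_p(u,\de)\in L_p((0,1),d\de/\de)$. A function $u\in L_1$ has
bounded variation ($u\in BV$) if and only if $\om_1(u,\de)=O(\de)$. The
function $t\mapsto\int_t^{t+\de}|u|$ has variation at most $\om_1(u,\de)$ and
mean value $O(\de)$. Therefore
\begin{equation}\label{mu}
\mu(u,\de)\le\om_1(u,\de)+C\de .
\end{equation}

{\bf Lemma 6.} {\it Let $u\in L_2(0,2\pi)$ and $w=u+g_0+g$, where $g$ is
bounded, and $g_0$ is absolutely continuous with $|g_0'|\le C|u|^2$. Suppose
that the following statements hold for every $p$.

(a) If $u\in L_p$, then $\om_p(g)\le\frac12\om_p(u)+C\mu(u)$.

(b) If $u\in BV$, then $g$ is Lipschitz.

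(c) If $u\in W_p^k$ with an integer $k\ge1$, then $g_0,g\in W_p^{k+1}$.

\noindent Then $u$ and $w$ are equally smooth.}

\medskip

{\bf Proof.} Let $v$ be one of the functions $u,w$, and let $v\in L_p$. Since
$w-u$ is bounded, both lie in $L_p$, which settles $s=0$. Also
$|u|\le|v|+C$, so $\mu(u)\le C(\om_p(v)+\de)$ by \eqref{mu}. Using (a) and
absorbing the term $\frac12\om_p(u)$, we get
\begin{equation}\label{comp}
\om_p(u)+\om_p(w)\le C(\om_p(v)+\om_p(g_0)+\de).
\end{equation}

Let $v\in W_p^s$, $0<s<1$. If $s<1/p$, use the bound
$\om_p(g_0)\le C\de^{1/p}$, which holds because $g_0\in W_1^1$. If $s\ge1/p$,
then $v\in L_{2p}$ by the embedding theorem, so $g_0\in W_p^1$. In both cases
\eqref{comp} gives $u,w\in W_p^s$.

Let $v\in W_p^1$. Then \eqref{comp} with $p=1$ shows that $u\in BV$. By (b),
$w-u$ is Lipschitz, and so $u,w\in W_p^1$.

Finally, let $v\in W_p^s$, $k<s\le k+1$, $k\ge1$. By induction on $k$ we have
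$u\in W_p^k$, and (c) gives $w-u\in W_p^{k+1}\subset W_p^s$. \B

{\bf Lemma 7.} {\it Let $u*v$ be either $\int_0^tu(t-\xi)v(\xi)\,d\xi$ or the
$2\pi$-periodic convolution. Then
$$
\om_p(u*v)\le2\|v\|_1\,\om_p(u)+2\|v\|_p\,\mu(u),\qquad
\om_\iy(u*v)\le2\|v\|_\iy(\om_1(u)+\mu(u)).
$$
If $u,v\in W_p^k(0,2\pi)$ with an integer $k\ge1$, then
$u*v\in W_p^{k+1}(0,2\pi)$.}

\medskip

{\bf Proof.} For the first convolution, the increment from $t$ to $t+h$ is
$$
\int_0^t\bigl(u(t+h-\xi)-u(t-\xi)\bigr)v(\xi)\,d\xi
+\int_0^hu(\xi)v(t+h-\xi)\,d\xi .
$$
Young's inequality gives both estimates, without the factor $2$. The formula
$(u*v)'=u(0)v+u'*v$ shows by induction that $W_p^l*W_p^l\subset W_p^l$ for
$l\ge0$. Then $(u*v)''=u(0)v'+u'v(0)+u'*v'$ gives the last assertion. The
periodic convolution is the sum of the first one and of the same expression
taken after the reflection $t\mapsto2\pi-t$. \B

{\it 5.2.} We compare the moments with the function $f$.

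\medskip

{\bf Lemma 8.} {\it Under conditions 1) and $2_0$), the functions $f$ and
$z(t)=\sum_{|n|\ge n_0}z_ne^{int}$ are equally smooth on $(0,2\pi)$.}

\medskip

{\bf Proof.} For fixed $t\in[0,2\pi]$ consider the map
$$
(A,B)\mapsto(U_1,U_2)=\bigl(e^{itBA^{-1}}A,\ e^{i(t-2\pi)BA^{-1}}A\bigr).
$$
Near $(I,\Theta)$ it has a holomorphic left inverse:
$$
R=(2\pi i)^{-1}\log(U_1U_2^{-1}),\quad \spec R\subset\Pi_0,\qquad
A=e^{-itR}U_1,\qquad B=RA .
$$
So its differential $\Xi(t)$ at $(I,\Theta)$ is invertible, and it is smooth
in $t$. Put
$$
w(t)=\Xi(t)^{-1}\bigl((2\pi f-e_0)(t),\ (2\pi f-e_0)(t-2\pi)\bigr),\qquad
0<t<2\pi .
$$
Since $f(t-2\pi)=Jf(2\pi-t)J$, the functions $w$ and $f$ are equally smooth on
$(0,2\pi)$. Expand $\Psi$ in \eqref{f} in powers of the $2m^2$ components
of $z_n$. This gives
$$
w=z+g,\qquad g(t)=\sum_{|\nu|\ge2}\psi_\nu(t)z^{[\nu]}(t),\qquad
z^{[\nu]}(t)=\sum_{|n|\ge n_0}z_n^\nu e^{int},
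$$
where $\nu$ is a multi-index. By Cauchy's estimates,
$\|\psi_\nu\|_{C^l}\le C_lr^{-|\nu|}$, with $r>0$ and $C_l$ independent
of $n_0$. Increasing $n_0$ changes $z$ by a trigonometric polynomial. So we may
assume that $\sum_{|n|\ge n_0}|z_n|^2\le\kappa^2$, where $\kappa>0$ is as small
as we wish. Then $\|z^{[\nu]}\|_\iy\le\kappa^{|\nu|}$ for $|\nu|\ge2$, and $g$
is bounded. We check the conditions of Lemma~6 with $u=z$, $g_0=0$.

For $|\nu|\ge2$, the function $2\pi z^{[\nu]}$ is the periodic convolution of a
component of $z$ with some $z^{[\nu']}$, $|\nu'|=|\nu|-1$. Here
$\|z^{[\nu']}\|_1\le2\pi\kappa^{|\nu|-1}$. If $z\in L_p$, then also
$\|z^{[\nu']}\|_p\le C\kappa^{|\nu|-2}$, and Lemma~7 gives
$$
\om_p(z^{[\nu]})\le2\kappa^{|\nu|-1}\om_p(z)+C\kappa^{|\nu|-2}\mu(z).
$$
Summation gives (a), provided that
$2C_0\sum_{|\nu|\ge2}r^{-|\nu|}\kappa^{|\nu|-1}\le\frac12$. If $z\in BV$,
Lemma~7 gives $\om_\iy(z^{[\nu]},\de)\le C\kappa^{|\nu|-2}\de$, and (b)
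follows. If $z\in W_p^k$, $k\ge1$, then each $z^{[\nu]}$ with $|\nu|\ge2$ lies
in $W_p^{k+1}$ by Lemma~7. Moreover $z_n=O(1/n)$, so
$\|z^{[\nu]}\|_{C^{k+1}}\le C\kappa^{|\nu|-k-3}$ for $|\nu|\ge k+3$. This
proves (c). \B

{\it 5.3.} Next we compare $f$ with $\sigma$.

\medskip

{\bf Lemma 9.} {\it Let the kernel \eqref{F} satisfy $3'$). Then the function
\eqref{sig} and $u=f|_{(0,2\pi)}$ are equally smooth.}

\medskip

{\bf Proof.} 1) We separate the part of $G_\eta$ that is quadratic in $f$. By
\eqref{G},
\begin{equation}\label{beta}
\begin{split}
\beta(\eta,x,y)&:=G_\eta(x,y)-\int_0^\eta F(x,\xi)F(\xi,y)\,d\xi\\
&=-\int_0^\eta F(x,\xi)G_\eta(\xi,y)\,d\xi
=-\int_0^\eta G_\eta(x,\xi)F(\xi,y)\,d\xi .
\end{split}
\end{equation}
Let $\eta<\eta'$. In operator notation, insert
$F=-R_\eta-F\chi_\eta R_\eta$ into $G_{\eta'}=-R_{\eta'}\chi_{\eta'}F$. This
gives $G_{\eta'}-G_\eta=R_{\eta'}(\chi_{\eta'}-\chi_\eta)R_\eta$, and so
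\begin{equation}\label{res}
\beta(\eta',x,y)-\beta(\eta,x,y)=\int_\eta^{\eta'}
\bigl(R_{\eta'}(x,\xi)R_\eta(\xi,y)-F(x,\xi)F(\xi,y)\bigr)d\xi .
\end{equation}
From now on $*$ is the first convolution of Lemma~7. By \eqref{F},
$$
\int_0^xF(x,\xi)F(\xi,x)\,d\xi=\int_0^{2x}(uJ)^2d\xi+(u*u)(2x)J .
$$
Put $\beta_0(x)=\beta(x,x,x)$. Then \eqref{sig} becomes
$$
-\tfrac12\sigma(t/2)J=u(t)+g_0(t)+g(t),\qquad
g_0=-\int_0^tuJu\,d\xi,\qquad g=-u*u-\beta_0(t/2)J .
$$
The function $g_0$ meets the requirements of Lemma~6, because $W_p^k$ is an
algebra for $k\ge1$. The function $g$ is bounded. It remains to check
(a)--(c) for $g$.

2) Fix $\kappa>0$. Write $u=v_0+v_1$, where $v_0$ is smooth and
$\|v_1\|_1\le\kappa$. Since $(u*v_0)'=u\,v_0(0)+u*v_0'$, we have
$\om_\iy(u*v_0)\le C\mu(u)$. For $u\in L_p$, Lemma~7 now gives
\begin{equation}\label{uu}
\om_p(u*u)\le2\kappa\,\om_p(u)+C_\kappa\mu(u).
\end{equation}

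To estimate $\beta_0(x+h)-\beta_0(x)$ for $0<h\le\de$, we increase the
arguments of $\beta$ one at a time, leaving $\eta$ to the last. In \eqref{res}
the product of the two factors $F$ cancels, and $G$ is bounded. So the change
of $\eta$ contributes at most $C\mu(u,\de)$. By \eqref{beta}, the change of the
second argument contributes
$$
-\int_0^x\bigl(F(x+h,\xi)-F(x,\xi)\bigr)G_x(\xi,y)\,d\xi .
$$
Write $G$ as a polynomial in its three variables plus a remainder bounded by
$\kappa$. The remainder contributes at most $C\kappa\,\om_1(u,\de)$, with $C$
independent of $\kappa$. In the polynomial part, a change of variable moves the
shift $h$ from $u$ to the polynomial. This leaves a term $O(h)$ and integrals
over intervals of length $h$, so this part is at most $C_\kappa\mu(u,\de)$. The
third argument is treated in the same way. Thus
$$
|\beta_0(x+h)-\beta_0(x)|\le C\kappa\,\om_1(u,\de)+C_\kappa\mu(u,\de).
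$$
Together with \eqref{uu} this gives (a) for small $\kappa$. Together with
Lemma~7 and \eqref{mu} it gives (b).

3) Let $u\in W_p^k$, $k\ge1$. By Lemma~7, for (c) we need only show that
$\beta_0\in W_p^{k+1}$. We use the following rule. Let $q\in W_p^l(\mathbb R)$,
$l\ge0$, let $U\in C^j$, and let $l_0,l_1,l_2$ be linear functions of
$y\in\mathbb R^d$. Then
\begin{equation}\label{rule}
\int_{l_1(y)}^{l_2(y)}U(y,\xi)\,q(l_0(y)\pm\xi)\,d\xi\ \in\
\begin{cases}C^j,& j\le l,\\ W_{p,\rm loc}^{l+1},& j=l+1,\ d=1,\end{cases}
\end{equation}
and the same holds with the factors interchanged. To see this, take the
argument of $q$ as the new variable of integration, and use the Leibniz rule
and induction on $j$.

Let $\cD=\{(x,t):0\le t\le x\le\pi\}$. The kernel $F$ is of class $C^{k-1}$ on
each side of the diagonal, up to the diagonal. Below, its values and
derivatives are taken on the appropriate side, and integrals are split at the
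diagonal. For $U\in C(\cD)$ put
$(\cT U)(x,t)=\int_0^xU(x,\xi)F(\xi,t)\,d\xi$. If $U\in C^j(\cD)$, $j\le k-1$,
then \eqref{rule}, with $q$ an extension of $u'$, gives
\begin{equation}\label{dt}
\partial_t\cT U=U(x,t)\bigl(f(-0)-f(+0)\bigr)
+\int_0^xU(x,\xi)\,\partial_tF(\xi,t)\,d\xi\in C^j(\cD).
\end{equation}
In the same way,
$$
\partial_x\cT F=F(x,x-0)F(x,t)+\int_0^x\partial_xF(x,\xi)F(\xi,t)\,d\xi
\in C^{k-1}(\cD).
$$
Hence $\cT F\in C^k(\cD)$.

The operator $I+\cT$ is invertible in $C(\cD)$; its inverse is
$U\mapsto U+\int_0^xU(x,\xi)R_x(\xi,t)\,d\xi$. We claim that the inverse
preserves $C^j(\cD)$ for $j\le k$. Let $(I+\cT)U=U_0\in C^j$, $j\ge1$, and
assume the claim for $j-1$. Then $U\in C^{j-1}$, and \eqref{dt} gives
$\partial_tU\in C^{j-1}$. Passing to the limit in the equation for the
difference quotients in $x$, we find that $\partial_xU$ exists and
$$
\partial_xU=(I+\cT)^{-1}\bigl(\partial_xU_0-U(x,x)F(x,t)\bigr)\in C^{j-1}.
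$$
This proves the claim. By \eqref{G}, the function $G_x(x,t)$ equals
$(I+\cT)^{-1}\cT F$. So it lies in $C^k(\cD)$, and by transposition so does
$G_x(t,x)$.

By \eqref{beta} and \eqref{res}, $\beta$ is continuously differentiable on the
closed set $\eta\le\min(x,y)$. Writing $G_*=G_x(x,x)$, we obtain
\begin{align*}
\beta_0'(x)={}&G_*^2-G_*F(x-0,x)-F(x,x-0)G_*\\
&-\int_0^x\partial_xF(x,\xi)\,G_x(\xi,x)\,d\xi
-\int_0^xG_x(x,\xi)\,\partial_xF(\xi,x)\,d\xi .
\end{align*}
The first three terms lie in $W_p^k$. So do the integrals, by \eqref{rule} with
$l=k-1$, $j=k$. Hence $\beta_0\in W_p^{k+1}$, and Lemma~6 applies. \B

{\it 5.4.} {\bf Proof of Theorems 1 and 2.}
By Sections 2 and 4, both theorems hold for $\sigma\in L_2$ with $2_0$) in
place of 2). Let $\Lambda$ be the spectral data of any problem $L(\sigma,H)$
with $\sigma\in L_2$. By Theorem~3, $\sigma$ is given by \eqref{sig} up to a
constant. By Lemmas~8 and~9, $\sigma\in W_p^s(0,\pi)$ if and only if
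$z\in W_p^s(0,2\pi)$, which is condition 2). Since 2) implies $2_0$), both
theorems follow. \B

{\bf Proof of Corollary 1.}
Here $s=k+1$. Integration by parts turns 2) into \eqref{expl}. Conversely, for
$n\ne0$ the numbers $n^{-l}$ are Fourier coefficients of a polynomial, and
$c_n(u)n^{-k-1}$ are those of a function in $W_p^{k+1}$.

Take for $a$ the first component of $z$. Since $\Psi(0,z)=A-I$, and the
nonlinear part of \eqref{f} is continuous, we have
$2\pi(f(+0)-f(-0))=a(0)-a(2\pi)=2\pi ia_1$. By Theorem~3,
$\sigma(0)=-2f(+0)J+c$ with $c=T^\perp cT^\perp$. Therefore
$$
T\sigma(0)-\sigma(0)T=f(+0)-Jf(+0)J=ia_1 .
$$
If $a_1=0$, then $\sigma(0)$ commutes with $T$, and the transformation of
Subsection 3.2 removes the block $T^\perp\sigma(0)T^\perp$. \B

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}
\item[{[1]}] Gelfand I.M., Levitan B.M. On the determination of a differential
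equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951),
309--360.
\item[{[2]}] Freiling G., Yurko V.A. Inverse Sturm--Liouville Problems and
their Applications, Nova Science Publishers, New York, 2001.
\item[{[3]}] Hryniv R.O., Mykytyuk Ya.V. Inverse spectral problems for
Sturm--Liouville operators with singular potentials, Inverse Problems 19
(2003), 665--684.
\item[{[4]}] Hryniv R.O., Mykytyuk Ya.V. Inverse spectral problems for
Sturm--Liouville operators with singular potentials, IV. Potentials in the
Sobolev space scale, arXiv:math/0406238.
\item[{[5]}] Savchuk A.M., Shkalikov A.A. Inverse problems for
Sturm--Liouville operators with potentials in Sobolev spaces: uniform
stability, Funct. Anal. Appl. 44 (2010), 270--285.
\item[{[6]}] Buterin S.A. On inverse spectral problem for non-selfadjoint
Sturm--Liouville operator on a finite interval, J. Math. Anal. Appl. 335
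(2007), 739--749.
\item[{[7]}] Chelkak D., Korotyaev E. Weyl--Titchmarsh functions of
vector-valued Sturm--Liouville operators on the unit interval, J. Funct. Anal.
257 (2009), 1546--1588.
\item[{[8]}] Mykytyuk Ya.V., Trush N.S. Inverse spectral problems for
Sturm--Liouville operators with matrix-valued potentials, Inverse Problems 26
(2010), 015009.
\item[{[9]}] Bondarenko N. Spectral analysis for the matrix Sturm--Liouville
operator on a finite interval, arXiv:1008.4339.
\item[{[10]}] Chelkak D., Matveenko S. Inverse vector-valued Sturm--Liouville
problem. I. Uniqueness theorem, arXiv:1312.3621.
\item[{[11]}] Bondarenko N. An inverse problem for the non-self-adjoint matrix
Sturm--Liouville operator, arXiv:1407.3581.
\item[{[12]}] Bondarenko N.P. Spectral data characterization for the
Sturm--Liouville operator on the star-shaped graph, arXiv:2009.02522.
\item[{[13]}] Bondarenko N.P. Inverse problem solution and spectral data
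characterization for the matrix Sturm--Liouville operator with singular
potential, arXiv:2007.07299.
\item[{[14]}] Bondarenko N.P. Uniform stability for the matrix inverse
Sturm--Liouville problems, arXiv:2506.15300.
\item[{[15]}] Matveenko S.G. The Sturm--Liouville operator on an interval with
a matrix-valued potential, abstract of a talk (Russian), Math-Net.Ru,
presentation 9016.
\item[{[16]}] Albeverio S., Hryniv R., Mykytyuk Ya. Inverse spectral problems
for Dirac operators with summable potentials, arXiv:math/0701158.
\item[{[17]}] Bart H., Gohberg I., Kaashoek M.A. Minimal Factorization of
Matrix and Operator Functions, Birkh\"auser, Basel, 1979.
\end{enumerate}

\end{document}
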